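\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{{\textstyle\int}}

\begin{document}

\title{Two-dimensional Dubrovin--Novikov operators\\ with arbitrary Jordan structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-degenerate Hamiltonian operators of Dubrovin--Novikov type in 2D were classified by Ferapontov, Lorenzoni and Savoldi when there are at most four components, or when the Jordan blocks of the associated affinor have distinct eigenvalues. We obtain the general solution of the Hamiltonian conditions for any number of components and any Jordan structure: every such operator is a Poisson reduction of the operator attached to a finite-dimensional commutative Frobenius algebra with a derivation. If the eigenvalues are non-constant, the algebra can be taken to be a trivial Frobenius manifold of charge $3$. Under a non-resonance condition no reduction is needed, and the correspondence is one-to-one. We also list all operators of Lorentzian signature. Finally, we show that the reduction cannot be omitted in general, and that the equivalence problem contains that of homogeneous forms in any number of variables.
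\end{abstract}

\tableofcontents

\section{Introduction}

Poisson brackets of hydrodynamic type in two spatial variables go back to Dubrovin and Novikov \cite{DN}. They are defined by operators
\begin{equation}\label{Ham}
P^{ij}=g^{ij}(u)\partial_x+b^{ij}_k(u)u^k_x+\tilde g^{ij}(u)\partial_y+\tilde b^{ij}_k(u)u^k_y,
\qquad u=(u^1,\dots,u^n).
\end{equation}
We consider real operators with $\det g\neq0$, locally and up to changes of the variables $u^i$. A linear change of $x,y$ adds a multiple of $g$ to $\tilde g$, so $\tilde g$ may be made non-degenerate whenever convenient. If $P$ is Hamiltonian, both metrics are then flat, and $b,\tilde b$ are their contravariant Christoffel symbols. The remaining conditions were found by Mokhov \cite{M1,M2}. We shall use them in the following form, due to Ferapontov, Lorenzoni and Savoldi.

\begin{theorem}[\cite{FLS}]\label{FLS}
Let $g$ be a flat metric and $\tilde g$ a second metric, with contravariant Christoffel symbols $b,\tilde b$. The operator \eqref{Ham} is Hamiltonian if and only if $\tilde g^{ij}$ is affine in the flat coordinates of $g$, $\tilde g$ is a Killing tensor of $g$, and the affinor $L=\tilde gg^{-1}$ has zero Nijenhuis torsion.
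\end{theorem}

It is also shown in \cite{FLS} that $P$ splits according to the eigenvalues of $L$. This leads to a classification for $n\le4$, and for all $n$ when each eigenvalue has one Jordan block. The basic single-block example, found by Mokhov \cite{M1}, turned out to be related to the trivial Frobenius manifold on $H^*({\bf CP}^{n-1})$. The case of several blocks with a common eigenvalue is the first open problem stated in \cite{FLS}, and it is the subject of this paper.

Later work has mostly been algebraic. Linear brackets are governed by Novikov algebras \cite{GD,BN}. A commutative algebra with a derivation $\partial$ and an element $\xi$ carries the Novikov product $a\,(\partial+\xi)b$ \cite{GD,Fil,Xu}. Strachan \cite{S} used this product to construct multi-dimensional brackets, stressing that his construction is not exhaustive. The algebras relevant to \eqref{Ham} are the quadratic Novikov algebras of Hong, Bai and Guo \cite{HBG}. Examples are obtained from differential Frobenius algebras in \cite{HBG2,LH}. Dong and Hong \cite{DH} classified quadratic Novikov algebras in dimensions two and three, and described an inductive procedure of double extension, in which a system of compatibility conditions has to be satisfied at each step.

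Thus the passage from Frobenius algebras to operators is essentially known. Our main result is its converse. The proof uses the weight grading of a free differential algebra, as do the theorems of Dzhumadil'daev--L\"ofwall \cite{DL} and Bokut--Chen--Zhang \cite{BCZ}, which place Novikov algebras inside differential algebras. The differential algebras in those theorems are infinite-dimensional and carry no metric. Here the metric has to be retained, and the algebra has to be finite-dimensional.

\section{Summary of the main results}

In the flat coordinates of $g$, the variable $u$ ranges over a vector space $V$ with a constant metric $\ip{\ }{\ }$, which we use to identify vectors and covectors. Write $L(u)=\ell+R(u)$, with $R$ linear in $u$. In Section \ref{s:comm} we check that the Hamiltonian operators \eqref{Ham} are precisely the operators
\begin{equation}\label{PR}
P\psi=\psi_x+(\ell+R(u))\psi_y-R(\psi)u_y
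\end{equation}
such that
\begin{equation}\label{triple}
\text{$\ell$ and all $R(a)$ are self-adjoint and commute,}\qquad \ip{R(u)u}{u}\equiv0 .
\end{equation}
We call $(V,R,\ell)$ satisfying \eqref{triple} a \emph{Killing triple}. Two constructions of Killing triples will be needed.

\medskip\noindent{\bf Frobenius operators.}
Let $(F,\tr)$ be a Frobenius algebra, that is, a finite-dimensional commutative associative unital algebra with a linear functional such that $\ip ab=\tr ab$ is non-degenerate. Let $\partial$ be any derivation of $F$, and let $\ell\in F$. Define $\xi\in F$ and $D:F\to F$ by
\begin{equation}\label{xi}
\tr\,\partial a=-3\tr\,\xi a\quad(a\in F),\qquad Da=\partial a+\xi a .
\end{equation}
Then $\tr u^2Du=\frac13\tr(\partial+3\xi)(u^3)=0$. Taking $R(u)$ to be multiplication by $Du$, we obtain the \emph{Frobenius operator}
\begin{equation}\label{PF}
P\psi=\psi_x+(\ell+Du)\psi_y-(D\psi)u_y .
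\end{equation}

The case $\xi=1$ has a geometric meaning. For an affine vector field $E=\ell+Du$ on $F$, the Lie derivative of the product is $aDb+bDa-D(ab)$. This equals $ab$ exactly when $\partial=D-1$ is a derivation. The further condition $\mathcal L_E\ip{\ }{\ }=(2-3)\ip{\ }{\ }$ then says that $\xi=1$. So the data with $\xi=1$ are the \emph{trivial Frobenius manifolds of charge $3$} in the sense of \cite{D}, with Euler field $E$ and intersection form $\tilde g$. We do not require $D$ to be diagonalisable.

\medskip\noindent{\bf Reduction.}
Let $S\subset V$ be a subspace with $R(S)S\subset S$ and $\ell S\subset S$. Then $S/(S\cap S^\perp)$ inherits a Killing triple, which we call a \emph{reduction} of $(V,R,\ell)$. In terms of the bracket, one keeps only the fields $\ip au$ with $a\in S$, and sets to zero those with $a\in S\cap S^\perp$.

\medskip
Our main theorem has no hypothesis on $n$, on the signature or on the Jordan form.

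\begin{theorem}\label{main}
An operator \eqref{Ham} with $\det g\ne0$ is Hamiltonian if and only if it is equivalent to a reduction of a Frobenius operator. More precisely, every Hamiltonian operator is a direct sum $P_0\oplus P_1$, where
\begin{enumerate}
\item the affinor of $P_0$ has constant eigenvalues, and $P_0$ is a reduction of a Frobenius operator with $\xi=0$;
\item the affinor of $P_1$ has no constant eigenvalue, and $P_1$ is a reduction of the operator of a trivial Frobenius manifold of charge $3$.
\end{enumerate}
\end{theorem}

This solves the quadratic equations \eqref{triple}: as explained in Section \ref{s:gen}, all the data in Theorem \ref{main} can be obtained from polynomial solutions of a single linear equation.

Call $P$ \emph{non-resonant} if, in the flat coordinates of $g$, the matrix $\tilde b^{ij}_kv^k$ is invertible for some vector $v$. For a trivial Frobenius manifold of charge $3$ this means that none of the degrees, the eigenvalues of $-\partial$, equals $1$. For such operators we also solve the equivalence problem.

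\begin{theorem}\label{nonres}
Every non-resonant operator is equivalent to a Frobenius operator with $\xi=1$ and $\ell=0$. This gives a bijection between equivalence classes of non-resonant $n$-component operators and isomorphism classes of $n$-dimensional Frobenius algebras with a derivation $(F,\tr,\partial)$ such that $\tr\circ\partial=-3\tr$ and $1+\partial$ is invertible.
\end{theorem}

Operators with a definite metric have constant coefficients \cite{FLS}. In the next signature there is an explicit list for all $n$. For a Euclidean space $W$, let $F_W=\R1\oplus W\oplus\R z$ be the Frobenius algebra with
$$ww'=(w,w')z,\qquad wz=z^2=0,\qquad \tr(p+w+rz)=r\qquad(w,w'\in W).$$

\begin{theorem}\label{lor}
If $g$ has signature $(n-1,1)$, then $P$ is the direct sum of a constant operator and at most one Frobenius operator on some $F_W$. Writing $u=p+w+rz$, the latter has one of the forms
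\begin{enumerate}
\item $Du=p+(K-\frac12)w-2rz$, \ $\ell=0$ \ (non-constant eigenvalue);
\item $Du=Kw+pk-2(k,w)z$, \ $\ell\in F_W$ \ (constant eigenvalue).
\end{enumerate}
Here $K\in\mathfrak{so}(W)$ and $k\in W$ are arbitrary. In the first case the $O(W)$-conjugacy class of $K$ is a complete invariant.
\end{theorem}

One might hope to remove the reduction from Theorem \ref{main}, or to replace that theorem by a list of normal forms. The last result shows what stands in the way.

\begin{theorem}\label{limits}
\begin{enumerate}
\item There is a four-component operator with non-constant eigenvalue which is not equivalent to any Frobenius operator.
\item For $n=2m$, operators of Segre type $[2,\dots,2]$ depend on at least $\frac13(m^3-m)-m(2m+1)$ moduli. This holds both for a constant and for a non-constant eigenvalue.
\item Let $k\ge4$, $3\nmid k$. Each real form of degree $k$ which depends essentially on all its variables defines a non-resonant operator with a single eigenvalue. Two such operators are equivalent if and only if the forms are linearly equivalent.
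\end{enumerate}
\end{theorem}

\section{Hamiltonian operators and commuting families}\label{s:comm}

For an affine self-adjoint $L=\ell+R(u)$, the Killing condition is $\ip{R(u)u}u\equiv0$ or, after polarisation,
\begin{equation}\label{cyc}
\ip{R(a)b}c+\ip{R(b)c}a+\ip{R(c)a}b=0 .
\end{equation}

\begin{proposition}\label{p:comm}
In the flat coordinates of $g$, Hamiltonian operators \eqref{Ham} are exactly the operators \eqref{PR} defined by Killing triples.
\end{proposition}

\begin{proof}
Assume \eqref{cyc}. On constant vector fields the Nijenhuis torsion of $L$ is
$$\mathcal N(a,b)=R(La)b-R(Lb)a+LR(b)a-LR(a)b .$$
Put $C_a(b,c)=\ip{[L,R(a)]b}c$. Applying \eqref{cyc} to the first two terms gives
$$\ip{\mathcal N(a,b)}c=C_c(a,b)-C_a(b,c)-C_b(c,a).$$
Hence $\ip{\mathcal N(a,b)}c+\ip{\mathcal N(b,c)}a=-2C_b(c,a)$. So $\mathcal N=0$ if and only if $L(u)$ commutes with every $R(a)$, and the conditions of Theorem \ref{FLS} become \eqref{triple}.

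The Christoffel symbols are characterised by
$$\tilde b^{ij}_k+\tilde b^{ji}_k=\partial_k\tilde g^{ij},\qquad \tilde g^{is}\tilde b^{jk}_s=\tilde g^{js}\tilde b^{ik}_s .$$
The expression $\tilde b^{ij}_ka_ic_jv^k=-\ip{R(c)a}v$ satisfies the first relation by \eqref{cyc}, and the second because $LR(c)$ is self-adjoint. This gives \eqref{PR}.
\end{proof}

An equivalence of operators respects flat coordinates. It is therefore an affine isometry intertwining the affinors.

Let us check that reduction is well defined. Put $S_0=S\cap S^\perp$. Self-adjointness gives $R(S)S_0\subset S_0$ and $\ell S_0\subset S_0$, while \eqref{cyc} gives $R(S_0)S\subset S_0$. So $R$ and $\ell$ descend to $S/S_0$, where they satisfy \eqref{triple}. This proves the `if' part of Theorem \ref{main}.

\medskip
Let $\A$ be the commutative algebra generated by $1$, $\ell$ and $R(V)$. For $a\in V$, define $\Lambda_a\in\operatorname{End}V$ by $\Lambda_ab=R(b)a$.

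\begin{lemma}\label{l:der}
Let $\mathcal B\supset\A$ be a commutative algebra of self-adjoint operators. For $M\in\mathcal B$ put $\delta_aM=R(Ma)-MR(a)$. Then
\begin{equation}\label{sym}
\ip{(\delta_aM)b}c=-\ip{MR(a)b}c-\ip{MR(b)c}a-\ip{MR(c)a}b .
\end{equation}
In particular $(\delta_aM)b=(\delta_bM)a$, and $\delta_a$ is a derivation of $\mathcal B$.
\end{lemma}

\begin{proof}
Formula \eqref{sym} is \eqref{cyc} with $Ma$ in place of $a$. Its right-hand side is totally symmetric. Therefore $(\delta_aM)b=R(Mb)a-MR(b)a=[\Lambda_a,M]b$.
\end{proof}

Recall that, in characteristic zero, a derivation of a finite-dimensional commutative algebra takes values in the nilradical. It also annihilates idempotents and square roots of $-1$. By Lemma \ref{l:der}, $R(Ma)=MR(a)$ for any such element $M\in\A$.

The decomposition of $\A$ into local algebras therefore splits the triple into an orthogonal direct sum. This is the splitting lemma of \cite{FLS}. Suppose that a local summand has residue field $\mathbb C$. It then contains a square root of $-1$, which makes $V$ a complex space and $R$ a complex linear map. The metric is the real part of a complex bilinear form. The cubic form $\ip{R(u)u}u_{\mathbb C}$ has zero real part, so it vanishes, and we have a complex Killing triple.

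Frobenius operators and reductions are compatible with direct sums. They are also compatible with passing from $\mathbb C$ to $\R$, on replacing $\tr$ by its real part. Thus, in proving Theorem \ref{main}, we may work over $\K=\R$ or $\mathbb C$ and assume that
\begin{equation}\label{local}
\A=\K\oplus\m,\qquad \m\ \text{a nilpotent ideal}.
\end{equation}
The eigenvalue of $L$ is constant if and only if $R(V)\subset\m$.

\section{The graded envelope of a Killing triple}

We first realise a triple inside a graded algebra, which may be infinite-dimensional. The grading will be called \emph{weight}.

\begin{proposition}\label{p:env}
Assume \eqref{local}. There exist a commutative unital algebra $A=\bigoplus_{j\in\mathbb Z}A_j$, a derivation $d$ of weight $-1$, and a functional $\tr$ supported on $A_2$, such that:
\begin{enumerate}
\item $A_0=\A$, $A_1=V$, and the product $A_0\times A_1\to A_1$ is the given action;
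\item $da=R(a)$ and $\tr ab=\ip ab$ for $a,b\in V$;
\item $\tr\,df=0$ for all $f\in A$;
\item the differential ideal $\mathfrak N$ generated by $\m$ satisfies $\mathfrak N^N=0$ for some $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (a)} \emph{The elements of non-positive weight.}
Let $\cH_k$ consist of the homogeneous polynomial maps $h:V\to\A$ of degree $k$ whose directional derivatives satisfy
\begin{equation}\label{anal}
h'(u;a)\,b=h'(u;b)\,a\qquad(u,a,b\in V).
\end{equation}
Then $\cH=\bigoplus\cH_k$ is an algebra under pointwise multiplication, and $\cH_0=\A$. For $h\in\cH_k$ define
\begin{equation}\label{dh}
(dh)(u)=\delta_u(h(u))-kR(u)h(u)=R(h(u)u)-(k+1)R(u)h(u).
\end{equation}
The first expression shows that $d$ obeys the Leibniz rule. By \eqref{anal} and Euler's identity, the derivative of $h(u)u$ in the direction $a$ is $(k+1)h(u)a$. The second expression therefore gives
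$$(dh)'(u;a)=(k+1)\big[\delta_a(h(u))-R(u)h'(u;a)\big].$$
By Lemma \ref{l:der} and \eqref{anal}, $dh\in\cH_{k+1}$.

\medskip\noindent
{\bf (b)} \emph{The functional.}
Let $B=\cH\otimes\operatorname{Sym}V$, with $\cH_k$ in weight $-k$ and $V$ in weight $1$. Extend $d$ to $B$ by $da=R(a)\in\cH_0$ for $a\in V$. Since powers span $\operatorname{Sym}V$, we may define linear maps on $B_0$, $B_1$, $B_2$ by
\begin{gather*}
\pi_0(h\otimes u^k)=h(u),\qquad \pi_1(h\otimes u^{k+1})=h(u)u,\\
\tr\,h\otimes u^{k+2}=\ip{h(u)u}u\qquad(h\in\cH_k).
\end{gather*}
We extend $\tr$ by zero to the other weights.

Let $\bar h$ be the polarisation of $h$. Condition \eqref{anal} says that $\bar h(a_1,\dots,a_k)c$ is symmetric in all $k+1$ arguments. By self-adjointness, $\ip{\bar h(a_1,\dots,a_k)c}{c'}$ is symmetric in all $k+2$ arguments. These two expressions are thus the values of $\pi_1$ and $\tr$ on monomials.

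For $h_1\in\cH_k$ and $h_2\in\cH_l$, the vector $\bar h_1(a_1,\dots,a_k)\bar h_2(b_1,\dots,b_l)c$ is again totally symmetric, because each $a_i$ and each $b_j$ can be exchanged with $c$. Hence the polarisation of $h_1h_2$ is $\bar h_1(a_1,\dots,a_k)\bar h_2(b_1,\dots,b_l)$. It follows that $\pi_0$ is an algebra homomorphism and that
\begin{equation}\label{mult}
\pi_1(fa)=\pi_0(f)\pi_1(a),\qquad \tr ab=\ip{\pi_1a}{\pi_1b}\qquad(f\in B_0,\ a,b\in B_1).
\end{equation}

\noindent
{\bf (c)} \emph{Invariance.}
From $d(h\otimes u^j)=dh\otimes u^j+jR(u)h\otimes u^{j-1}$ and \eqref{dh} we obtain
\begin{align*}
\pi_0\,d(h\otimes u^{k+1})&=R(h(u)u),\\
\tr\,d(h\otimes u^{k+3})&=\ip{R(h(u)u)u}u+2\ip{R(u)u}{h(u)u}=0,
\end{align*}
the last equality by \eqref{cyc}. Thus $\pi_0d=R\pi_1$ on $B_1$, and $\tr\circ d=0$.

Let $A$ be the quotient of $B$ by the graded differential ideal $\{f:\tr fB=0\}$. As $B_2=B_1B_1$, formulae \eqref{mult} show that this ideal meets $B_0$ in $\ker\pi_0$ and $B_1$ in $\ker\pi_1$. This proves assertions 1--3. Finally, the $\m$-valued elements of $\cH$ form a nilpotent ideal, which is $d$-invariant by \eqref{dh}. This gives assertion 4.
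\end{proof}

\section{Finite-dimensional models: proof of Theorem \ref{main}}

We shall pull the functional of Proposition \ref{p:env} back to a free differential algebra, and then extend it so that it factors through a finite-dimensional algebra. As in the symbolic method of Gelfand and Dickey, the derivatives of the factors of a monomial will be recorded by commuting variables.

\subsection{Two lemmas}

An ideal is called \emph{cofinite} if it has finite codimension.

\begin{lemma}\label{l:AR}
Let $\cR$ be a finitely generated commutative $\K$-algebra.
\begin{enumerate}
\item Let $I$ be an ideal and $\mathfrak a$ a cofinite ideal. A functional on $I$ which vanishes on $\mathfrak aI$ extends to a functional on $\cR$ which vanishes on some power $\mathfrak a^k$. This power is again cofinite.
\item A functional on a finite-dimensional subspace of $\cR$ extends to a functional on $\cR$ which vanishes on a cofinite ideal.
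\end{enumerate}
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, $\mathfrak a^k\cap I\subset\mathfrak aI$ for large $k$, which gives the first claim. By Krull's intersection theorem, the powers of all maximal ideals of $\cR$ have zero intersection. These powers are cofinite, and some finite intersection of them meets the given subspace trivially. For both classical results see \cite[Ch.~5]{E}.
\end{proof}

\begin{lemma}\label{l:rec}
Let $F'$ be a finite-dimensional commutative unital algebra with a derivation $\partial$, an element $\hat\ell$, and a functional satisfying $\tr\circ(\partial+3\xi)=0$ for a constant $\xi$. Put $D=\partial+\xi$. Let $\rho:U\to F'$ and $\iota:U\to V$ be linear maps, with $\iota$ onto. Suppose that $\rho(U)$ is closed under $(a,b)\mapsto aDb$ and under multiplication by $\hat\ell$, and that for $a,b,c\in U$
\begin{equation}\label{three}
\begin{gathered}
\tr\,\rho a\,\rho b=\ip{\iota a}{\iota b},\qquad \tr\,\hat\ell\,\rho a\,\rho b=\ip{\ell\,\iota a}{\iota b},\\
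\tr\,\rho a\,\rho b\,D\rho c=\ip{R(\iota c)\iota a}{\iota b}.
\end{gathered}
\end{equation}
Then $(V,R,\ell)$ is a reduction of a Frobenius operator with the same $\xi$.
\end{lemma}

\begin{proof}
The ideal $\{f:\tr fF'=0\}$ is $\partial$-invariant, and the quotient $F$ by it is Frobenius. Let $S$ be the image of $\rho(U)$ in $F$. The first identity in \eqref{three} gives isometries $S/(S\cap S^\perp)\cong U/\ker\iota\cong V$. The other two identities identify $\ell$ and $R$.
\end{proof}

One convention will be used in both cases below. The degree $m$ part of a differential polynomial algebra will be presented as the quotient of a direct sum of polynomial rings, indexed by ordered $m$-tuples $\alpha$, by simultaneous permutations of the tuple and the variables. To construct a functional on it, we construct one for each $\alpha$ and average over the permutations. All conditions that we impose are preserved by this averaging.

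\subsection{Non-constant eigenvalue}

Choose $e\in V$ with $R(e)\in1+\m$. Put $\zeta=R(e)^{-1}$ and $V^0=\{a:R(a)\in\m\}$, so that $V=\K e\oplus V^0$. On the envelope $A$ define
$$d'=\zeta d,\qquad \tr'f=\tr\,\zeta^{-1}f,\qquad \theta=e\,d' .$$
Then $d'e=1$, $\tr'\circ d'=0$ and $d'\theta=(\theta+1)d'$.

Let $\{w_\alpha\}$ be the union of a basis of $V^0$ and a basis of $\m$. Put $\epsilon_\alpha=0$ for the former and $\epsilon_\alpha=1$ for the latter. Consider the algebra
$$\hat\Phi=\K[t,t^{-1}][z_\alpha^{(j)}:j\ge0],\qquad d't=1,\quad d'z_\alpha^{(j)}=z_\alpha^{(j+1)},\quad\theta=t\,d',$$
in which $t$ has weight $1$ and $z^{(j)}_\alpha$ has weight $1-j$. Write $z_\alpha=z_\alpha^{(0)}$. Let $\Phi\subset\hat\Phi$ be the subalgebra generated by $t$ and the $z_\alpha^{(j)}$ with $j\ge\epsilon_\alpha$.

There is a graded homomorphism $\iota:\Phi\to A$ commuting with $d'$ and given by $\iota t=e$, $\iota z_\alpha^{(\epsilon_\alpha)}=w_\alpha$. It maps $\Phi_0$ onto $\A$ and $\Phi_1$ onto $V$. Put $\phi=\tr'\circ\iota$ on $\Phi_2$. \emph{Degree} will mean total degree in the variables $z$.

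\medskip\noindent
{\bf (a)} \emph{The functional $\phi$ vanishes in all degrees $m\ge N_1$, for some $N_1$.}

For $M\in\m$ we have $R(Me)=MR(e)+\delta_eM\in\m$. Hence $\theta V^0\subset\m e\subset V^0\cap\mathfrak N$. Decompose $V^0=V'\oplus V''$, with $\theta$ nilpotent on $V'$ and invertible on $V''$. Then $V''\subset\mathfrak N$.

Since $d'V^0\subset\m$, the image under $\iota$ of an element of degree $m$ is a sum of products of the following kind. Each consists of a power of $e$, of $r$ factors from $V'$, and of $m-r$ factors $d'^jw$ with $w\in V''$ or $w\in\m$. The last factors lie in $\mathfrak N$, so we may assume $m-r<N$.

Let $\kappa$ be the derivation of $A$ equal to $j-\theta$ on $A_j$. It commutes with $d'$, annihilates $e$, and preserves $V'$, $V''$ and $\m$. Its only eigenvalue on $V'$ is $1$. Let $-C\le0$ be a lower bound for the real parts of its eigenvalues on $V''\oplus\m$. Our product then lies in a finite-dimensional $\kappa$-invariant subspace of $A_2$ on which all eigenvalues have real part at least $r-CN$.

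On the other hand, $d'(ef)=f+\theta f$ implies $\tr'\circ(\kappa-3)=0$ on $A_2$. So $\tr'$ vanishes on that subspace once $r>3+CN$. This proves (a).

\medskip\noindent
{\bf (b)} \emph{There exist a polynomial $q\neq0$ and an extension $\mu$ of $\phi$ to $\hat\Phi_2$ which vanishes on $d'\hat\Phi_3$ and on $\mathcal K\cap\hat\Phi_2$. Here $\mathcal K$ is the differential ideal generated by the elements $q(\theta)z_\alpha$ and by the monomials of degree $N_1$.}

Put $\mu=0$ in degrees $m\ge N_1$. Put $\mu=0$ in degree $0$ as well, which is consistent because $3t^2=d't^3$. For $1\le m<N_1$ and a tuple $\alpha=(\alpha_1,\dots,\alpha_m)$, let $\cR=\K[\theta_1,\dots,\theta_m]$ and define
$$\omega_k:\cR\to\hat\Phi_k,\qquad \prod_i\theta_i^{j_i}\mapsto t^{k-m}\prod_i\theta^{j_i}z_{\alpha_i}.$$
The Leibniz rule gives
$$d'\omega_3(f)=\omega_2(\sigma f),\qquad \sigma=\theta_1+\dots+\theta_m-(m-3).$$
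Write $[\theta]_j=\theta(\theta-1)\cdots(\theta-j+1)$, so that $t^jd'^j=[\theta]_j$. For a multi-index $j$ we have
$$\omega_k\Big(\prod_i[\theta_i]_{j_i}\Big)=t^{k-m+|j|}\prod_iz_{\alpha_i}^{(j_i)} .$$
This monomial belongs to $\Phi$ exactly when $j$ lies outside the set
$$Z_k=\{j\in\mathbb Z_{\ge0}^m:\ |j|<m-k,\ \text{ or }\ j_i<\epsilon_{\alpha_i}\text{ for some }i\}.$$
Let $I_k$ be the span of the products $\prod[\theta_i]_{j_i}$ with $j\notin Z_k$. The set $Z_k$ is closed under decreasing the coordinates. By Newton's interpolation formula, $I_k$ is therefore the ideal of polynomials vanishing on $Z_k$. We claim that
\begin{equation}\label{inter}
I_2\cap(\sigma)=\sigma I_3 .
\end{equation}
The inclusion $\supset$ holds because $\sigma$ vanishes on $Z_2\setminus Z_3$. Conversely, let $\sigma f\in I_2$. Then $f$ vanishes at the points with $|j|<m-3$, since $\sigma\ne0$ there. If $\epsilon_{\alpha_i}=1$, then $\theta_i$ divides $\sigma f$. As $\theta_i$ does not divide $\sigma$, it divides $f$. Thus $f\in I_3$.

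The functional $\phi\omega_2$ on $I_2$ vanishes on $\sigma I_3$. By \eqref{inter}, it extends to $I_2+(\sigma)$ by zero on $(\sigma)$. Choose a polynomial $p\neq0$ with $p(\theta)V=0$ and $p(\theta+1)\A=0$. Since $d'p(\theta)=p(\theta+1)d'$, we have
$$\iota\big(d'^{\,j}p(\theta)z_\alpha\big)=0\qquad\text{for } j\ge\epsilon_\alpha .$$
So our functional vanishes on $\mathfrak a\,(I_2+(\sigma))$, where $\mathfrak a=(p(\theta_1),\dots,p(\theta_m))$. By Lemma \ref{l:AR}, it extends to a functional on $\cR$ vanishing on a power $\mathfrak a^k$. There are finitely many tuples, so one $k$ serves for all. Averaging and taking $q=p^k$ proves (b).

\medskip\noindent
{\bf (c)} \emph{Construction of the Frobenius manifold.}

Let $G=\hat\Phi/\mathcal K$ and $F'=G_0$. The algebra $F'$ is generated by the nilpotent elements $t^{-1}\theta^jz_\alpha$ with $j<\deg q$, so it is finite-dimensional.

Write $\zeta=1+\sum c_\alpha w_\alpha$ in the chosen basis of $\m$, and put
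$$s=t+\sum c_\alpha z_\alpha,\qquad \hat\zeta=d's\in\Phi_0 .$$
Then $\iota\hat\zeta=\zeta$. Both $s$ and $\hat\zeta$ are invertible in $G$, and $\hat\zeta^{-1}$ is a polynomial in $\hat\zeta$. The derivation $\hat d=\hat\zeta^{-1}d'$ of $G$ satisfies $\hat ds=1$. For $f\in F'$ define
$$\partial f=s\,\hat df,\qquad \tr f=\mu(\hat\zeta s^2f).$$
Then $\tr(\partial+3)f=\mu(d'(s^3f))=0$, so we may take $\xi=1$. With this choice $Df=\hat d(sf)$.

Take $U=\Phi_1$ and $\rho a=a/s$, and choose $\hat\ell\in\Phi_0$ with $\iota\hat\ell=\ell$. Since $\rho a\,D\rho b=\hat\zeta^{-1}a\,d'b/s$, the space $\rho(U)$ has the closure properties required in Lemma \ref{l:rec}. The left-hand sides of \eqref{three} are
$$\phi(\hat\zeta ab),\qquad\phi(\hat\zeta\hat\ell ab),\qquad\phi(ab\,d'c).$$
By Proposition \ref{p:env} they equal the right-hand sides. Lemma \ref{l:rec} completes this case.

\subsection{Constant eigenvalue}

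Now $R(V)\subset\m$ and $\ell-\lambda\in\m$ for a constant $\lambda$. Let $\Phi$ be the free commutative differential algebra on a basis $v_1,\dots,v_n$ of $V$, of weight $1$, and one further generator $w_0$, of weight $0$. Putting $w_a=dv_a$ for $1\le a\le n$, we have
$$\Phi=\K[v][w_\alpha^{(j)}:0\le\alpha\le n,\ j\ge0].$$
Let $\iota:\Phi\to A$ be the differential homomorphism with $\iota v_a=v_a$ and $\iota w_0=\ell-\lambda$.

Denote by $\Phi^m$ the part of degree $m$ in the variables $w$. Then $d=d_0+d_1$, where $d_0$ preserves this degree and $d_1=\sum_aw_a\,\partial/\partial v_a$ raises it by one. For a tuple $\alpha$ define
$$\omega_\alpha:\cR_m=\K[v,p_1,\dots,p_m]\to\Phi^m,\qquad c(v)\prod_ip_i^{j_i}\mapsto c(v)\prod_iw_{\alpha_i}^{(j_i)} .$$
Under this map $d_0$ becomes multiplication by $\sigma=p_1+\dots+p_m$.

Call a functional $\mu$ on $\Phi^m$ \emph{finite} if every $\mu\omega_\alpha$ vanishes on a cofinite ideal. Equivalently, every $\mu\omega_\alpha$ vanishes on the ideal generated by a cofinite ideal $\mathfrak c\subset\K[v]$ and by $r(p_1),\dots,r(p_m)$, for some polynomial $r\ne0$. Call a functional on $\Phi$ finite if its restrictions to the $\Phi^m$ are finite and almost all zero. Such a functional vanishes on a cofinite ideal of $\Phi$, generated by a suitable $\mathfrak c$, by the elements $d^jr(d)w_\alpha$, and by $\Phi^m$ for large $m$.

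Call a functional $\phi$ supported on $\Phi_2$ \emph{admissible} if
\begin{itemize}
\item $\phi\circ d=0$;
\item $\phi(\Phi^m)=0$ for large $m$;
\item the pairing $(f,h)\mapsto\phi(fh)$ on $\Phi_0\times\Phi_2$ has finite rank.
\end{itemize}
Admissible functionals form a vector space. By Proposition \ref{p:env}, it contains $\tr\circ\iota$. It also contains the weight $2$ component of any finite functional $\mu$ with $\mu\circ d=0$.

\begin{lemma}\label{l:fin}
Every admissible $\phi$ is the weight $2$ component of a finite functional $\mu$ with $\mu\circ d=0$.
\end{lemma}

\begin{proof}
We use induction on the largest $m$ with $\phi(\Phi^m)\ne0$.

If $m\le1$, then $\phi d_0=-\phi d_1=0$ on $\Phi^1$. So $\phi$ is supported on the finitely many monomials $v_av_b$ and $v_av_bw_\alpha$, and we take $\mu=\phi$.

Let $m\ge2$. The set $\mathcal K=\{f:\phi(f\Phi)=0\}$ is a differential ideal, and $\mathcal K\cap\Phi_0$ has finite codimension in $\Phi_0$. Hence, for each $a$ and $\beta$, there is a non-trivial relation
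$$\sum_kq_kv_a^kw_\beta^{(k)}\in\mathcal K .$$
Applying $d^j$ shows that $\sum_kq_kv_a^kw_\beta^{(k+j)}\in\mathcal K+\bigoplus_{i\ge2}\Phi^i$. Multiply this by $\Phi^{m-1}$, and recall that $\phi$ vanishes in degrees above $m$. We find that $\phi\omega_\alpha$ vanishes on an ideal $J\subset\cR_m$ generated by non-zero polynomials $q_{ai}(v_ap_i)$, one for each pair $(a,i)$. It also vanishes on $(\sigma)$, since $\phi d_0=-\phi d_1=0$ on $\Phi^m$.

The algebra $\cR_m/(J+(\sigma))$ is graded by weight, with each $p_i$ of weight $-1$. Its weight $2$ part is spanned by the products of $v_av_b$ with monomials in the $v_cp_i$, so it is finite-dimensional. By the second part of Lemma \ref{l:AR}, there is a finite functional $\mu_m$ on $\Phi^m$ which agrees with $\phi$ in weight $2$ and satisfies $\mu_md_0=0$.

Next we construct finite functionals $\mu_k$ on $\Phi^k$, for $k=m-1,\dots,1$, such that
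$$\mu_kd_0=-\mu_{k+1}d_1 .$$
The right-hand side is finite: if $\mathfrak c,r$ serve for $\mu_{k+1}$, then $\mathfrak c^2,r$ serve for $\mu_{k+1}d_1$. As $\sigma$ is not a zero divisor, the equation prescribes $\mu_k\omega_\alpha$ on the ideal $(\sigma)$. The first part of Lemma \ref{l:AR} gives a finite extension. For $k=1$ we have $\cR_1=\K[v]\oplus(\sigma)$, and we choose the extension by zero on $\K[v]$. It is finite, and it satisfies $\mu_1d_1=0$ on $\Phi^0$.

The sum $\mu=\mu_1+\dots+\mu_m$ is now finite and satisfies $\mu\circ d=0$. Subtracting its weight $2$ component from $\phi$ leaves an admissible functional with a smaller value of $m$.
\end{proof}

Apply Lemma \ref{l:fin} to $\phi=\tr\circ\iota$. The algebra $F'=\Phi/\{f:\mu(f\Phi)=0\}$ is finite-dimensional. It inherits the functional $\mu$ and the derivation $\partial=d$, with $\xi=0$. Take $U=\Phi_1$ and $\hat\ell=\lambda+w_0$, and let $\rho$ be the quotient map. The closure conditions of Lemma \ref{l:rec} hold by weight. The products in \eqref{three} have weight $2$, so these identities follow from Proposition \ref{p:env}. Theorem \ref{main} is proved. \qed

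\subsection{The general solution}\label{s:gen}

Macaulay's inverse systems \cite[\S21.2]{E} provide all the required algebras. Take $\xi\in\{0,1\}$, a finite-dimensional $\K$-vector space $Z$, an endomorphism $X$ of $Z$, and a polynomial $f\neq0$ on $Z$ satisfying the linear equation
\begin{equation}\label{pot}
f'(z;Xz)=-3\xi f(z).
\end{equation}
Regard $\operatorname{Sym}Z$ as the algebra of differential operators with constant coefficients. Put $\tr p=(pf)(0)$, and let $\partial$ be the derivation extending $X$. Evaluation on powers $z^k$ shows that \eqref{pot} is equivalent to $\tr\circ\partial=-3\xi\tr$. So $F=\operatorname{Sym}Z/\operatorname{Ann}f$ is a Frobenius algebra with a derivation satisfying \eqref{xi}.

Conversely, every local $F$ with residue field $\K$ and this value of $\xi$ arises in this way. One takes $Z$ to be its maximal ideal, $X=\partial|_Z$ and $f(z)=\tr\exp z$.

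Theorem \ref{main} thus yields the following recipe for all Hamiltonian operators \eqref{Ham}. Form a product $F$ of real or complex algebras given by \eqref{pot}. Choose any $\ell\in F$ and any subset of $F$. Let $S$ be the subspace generated by this subset under $aDb$ and multiplication by $\ell$, and pass to $S/(S\cap S^\perp)$.

\section{Classification results}

We begin with a criterion for the reduction to be unnecessary.

\begin{lemma}\label{l:cyc}
Let $\mathcal B\supset\A$ be a commutative algebra of self-adjoint operators with a cyclic vector $e$. Then $P$ is the Frobenius operator defined by
$$F=\mathcal B,\qquad\tr M=\ip{Me}e,\qquad\partial=\delta_e,\qquad\xi=R(e).$$
\end{lemma}

\begin{proof}
The map $M\mapsto Me$ is onto, and it is injective by commutativity. It takes $\tr MM'$ to the metric of $V$. By the definition of $\delta_e$ we have $R(Me)=\partial M+\xi M$, and \eqref{sym} gives $\tr\partial M=-3\tr\xi M$.
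\end{proof}

For instance, if $L(u)$ is a single real Jordan block, its centraliser $\R[L(u)]\cong\R[x]/(x^n)$ can serve as $\mathcal B$. The derivations of this algebra give the $(n-1)$-parameter family of solutions found in \cite{FLS}.

\subsection{Non-resonant operators: proof of Theorem \ref{nonres}}

By \eqref{PR}, non-resonance means that $\Lambda_v$ is invertible for some $v$. Then $R$ is injective and $R(V)v=V$. So $v$ is cyclic for $\A$, whence $\dim\A=n$ and $R:V\to\A$ is a bijection. In particular, $\ell$ can be removed by a translation of $u$, and there is a unique $e\in V$ with $R(e)=1$.

Write $e=Mv$ with $M\in\A$. Then $1=MR(v)+\delta_vM$, and $\delta_vM$ is nilpotent. Therefore $M$ is invertible and $e$ is cyclic. Lemma \ref{l:cyc}, applied to $\A$ and $e$, gives a Frobenius operator with $\xi=1$. The map $D=1+\partial$ is invertible because $R$ is injective.

The data $(F,\tr,\partial)$ were built from the metric and $R$ without any choices. So equivalent operators give isomorphic data. Conversely, data as in the theorem define an operator with $\Lambda_1=D$ invertible. For this operator $R(V)=F$ and $e=1$, so the construction returns the same data. \qed

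\begin{example}
For $r,s\ge2$, take the cohomology ring of ${\bf CP}^{r-1}\times{\bf CP}^{s-1}$,
$$F=\R[a,b]/(a^r,b^s),\qquad \partial=-q_1a\,\partial_a-q_2b\,\partial_b,\qquad(r-1)q_1+(s-1)q_2=3,$$
with $\tr$ the coefficient of $a^{r-1}b^{s-1}$. Unless $r\equiv s\equiv1\pmod3$, the operator is non-resonant for generic $q_1$. Its affinor then has $\min(r,s)$ Jordan blocks with one non-constant eigenvalue.
\end{example}

\subsection{Lorentzian signature: proof of Theorem \ref{lor}}

Split the triple into local summands. If $\m=0$ on a summand, then $R(u)$ is scalar there, and $\ip{R(u)u}u\equiv0$ forces $R=0$. This applies to definite summands, which admit no non-zero nilpotent self-adjoint operators. It also applies to a complex summand, which has neutral signature and hence complex dimension one. So at most one summand is non-constant. We may assume that it is all of $V$, with $\K=\R$ and $\m\ne0$.

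Take $z\neq0$ in the last non-zero space $\m^jV$. Then $\m z=0$ and $z\in\m V\subset z^\perp$. The algebra $\m$ acts by zero on the Euclidean space $z^\perp/\R z$. Choose a null vector $e$ with $\ip ez=1$, and put $W=\{e,z\}^\perp$. This identifies $V$ isometrically with $F_W$, with $e$ as the unit.

For $M\in\m$ and $w\in W$ we have $Mw=\ip{Mw}ez=\ip w{Me}z$. Thus $M$ is multiplication by $Me$, and $\A\subset F_W$. By Lemma \ref{l:cyc}, $P$ is a Frobenius operator on $F_W$.

A derivation of $F_W$ preserves the maximal ideal and the line $\R z$. The Leibniz rule then shows that it has the form
$$\partial z=2cz,\qquad\partial w=(c+K)w-3(k,w)z,$$
with $c\in\R$, $K\in\mathfrak{so}(W)$ and $k\in W$. From \eqref{xi} we find $\xi=-\frac23c+k$. If $c=0$, we obtain the second form in the theorem.

If $c\neq0$, then $D$ is block triangular with the invertible diagonal blocks $-\frac23c$, $\frac13c+K$ and $\frac43c$. So $P$ is non-resonant. By the proof of Theorem \ref{nonres}, there is a cyclic vector $e_0$ with $R(e_0)=1$. It is null by \eqref{triple}, and $\ip{e_0}z\neq0$ because it is cyclic. Rescale $z$ and repeat the construction with $e=e_0$. Now $\xi=1$, that is, $c=-\frac32$ and $k=0$, and a translation removes $\ell$. This is the first form.

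An isomorphism of $F_W$ preserving $\tr$ induces an orthogonal map on $(W\oplus\R z)/\R z$, and every element of $O(W)$ arises in this way. The last assertion therefore follows from Theorem \ref{nonres}. \qed

\begin{remark}
The first form with $\dim W=0$ is the non-constant two-component operator of \cite{DN,M1}. The two forms with $\dim W=1$ give the two irreducible three-component operators of \cite{FLS}.
\end{remark}

\subsection{Limits of the classification: proof of Theorem \ref{limits}}

Let $\dim U=m$, and equip $V=U\oplus U^*$ with the metric $\ip{a+\varphi}{a+\varphi}=2\varphi(a)$. A quadratic form $Q$ on $U$ defines a self-adjoint operator $\hat Q$ on $V$ which maps $U$ to $U^*$, vanishes on $U^*$, and satisfies $\ip{\hat Qa}a=Q(a)$. Any product of two such operators is zero.

Choose $\varepsilon\in U^*$, a quadratic form $Q_0$, and a linear family $a\mapsto\tau_a$ of quadratic forms with $\tau_a(a)\equiv0$. Then
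\begin{equation}\label{fam}
R(a+\varphi)=\varepsilon(a)\,\mathrm{Id}+\hat\tau_a-2\,\widehat{\varepsilon\varphi},\qquad \ell=\hat Q_0
\end{equation}
is a Killing triple, with eigenvalue $\varepsilon(a)$.

\medskip\noindent{\bf Part 1.}
Take $m=2$ with coordinates $a_0,a_1$ on $U$, and let $\varepsilon=a_0$, $\tau=0$, $Q_0=a_1^2$. Then $\A$ consists of the scalars and all operators $\hat Q$, so $\dim\A=4$. If $P$ were a Frobenius operator, $\A$ would be the whole Frobenius algebra and would have a cyclic vector. But $\A v\subset\R v+U^*$ has dimension at most $3$ for every $v$.

\medskip\noindent{\bf Part 2.}
Fix $\varepsilon$, zero or not, and a non-degenerate $Q_0$. The generic Segre type of \eqref{fam} is then $[2,\dots,2]$. The families $\tau$ form the kernel of the surjection $U^*\otimes S^2U^*\to S^3U^*$, which has dimension $\frac13(m^3-m)$. Equivalence classes are orbits of the group of affine isometries of $V$, whose dimension is $m(2m+1)$. The bound follows.

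\medskip\noindent{\bf Part 3.}
A form $f$ of degree $k$ on $Z$ satisfies \eqref{pot} with $\xi=1$ and $X=-\frac3k\mathrm{Id}$. The resulting algebra is local and graded, and $D=1-3j/k$ in degree $j$. As $3\nmid k$, the operator is non-resonant. Since $f$ depends essentially on all its variables, the degree one part of the algebra is $Z$, and $f(z)=\tr z^k/k!$. An isomorphism commuting with $\partial$ preserves the grading. So the data $(F,\tr,\partial)$ determine $f$ up to a linear substitution, and conversely. It remains to apply Theorem \ref{nonres}. \qed

\begin{example}
The operator of Part 1 is a reduction of a six-component one. Take $F=\R[a,b]/(a^2,b^3)$ with $\tr ab^2=1$, let $\partial$ be minus the degree, and put $\ell=a$. The subspace $S=a^\perp$, spanned by $1,a,b,ab,ab^2$, satisfies the closure conditions, and $S\cap S^\perp=\R a$. In the coordinates $u=u^4\cdot1+u^3b+u^2ab+u^1ab^2$, the reduced metrics are
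$$
g=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix},\qquad
\tilde g=\begin{pmatrix}-2u^1&-u^2&0&u^4\\-u^2&1&u^4&0\\0&u^4&0&0\\u^4&0&0&0\end{pmatrix}.
$$
\end{example}

\section{Concluding remarks}

Theorem \ref{main} describes all non-degenerate operators of Dubrovin--Novikov type in 2D. It shows that the link with trivial Frobenius manifolds, observed in \cite{FLS} for a single Jordan block, accounts for every operator with non-constant eigenvalues. Some questions are not answered here.

\begin{enumerate}
\item In the resonant case, which includes all operators with a constant eigenvalue, different pairs $(F,S)$ can give equivalent operators. We have not found a canonical pair, nor the least possible $\dim F$ in terms of $n$.

\item Theorem \ref{limits} gives at least $n^3/24-O(n^2)$ moduli for even $n$. We do not know whether the constant $1/24$ is optimal.

\item Our argument relies on the commutativity of $\A$. With three or more spatial variables, even constant operators give non-commuting affinors, so a different idea is needed there. Degenerate operators are also outside the scope of this paper.
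\end{enumerate}

\end{document}
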